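\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Secant Flip in the Presence of Lines and Conics}
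\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vermeire flipped the secant variety in the blow up of projective space along a smooth variety $X$ satisfying condition $(K_2)$, provided that $X$ contains no lines and no conics. We study how much of this proviso is needed. For surfaces it can be deleted, and the flip is a log flip. In every dimension at least three it cannot be deleted. In any dimension, the flip exists if $X$ contains no surface of degree at most two and its families of lines and conics exceed their expected dimensions by at most three and four, respectively. Both numbers are optimal, and the condition on surfaces cannot be omitted.
\end{abstract}
\keywords{flips, secant varieties, syzygies, finite generation}
\subjclass[2020]{Primary 14E05; Secondary 14E30, 14N07, 13D02}

\maketitle

\section{Introduction}

Let $X\subset\P^n$ be a smooth variety of dimension $r$, cut out as a scheme by quadrics. The quadrics define a morphism on the blow up $\Gamma$ of $\P^n$ along $X$, and this morphism contracts the secant lines. When it is small, one can ask for its flip, which we call the \emph{secant flip}. The canonical class of $\Gamma$ has degree $n-2r-3$ on a contracted line. For $n>2r+3$ the existence of the flip is therefore not a formal consequence of the Minimal Model Program.

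For a curve of large degree, this is the first of the flips of Thaddeus \cite{Th}, which Bertram \cite{Be} showed to be log flips. Vermeire \cite[Theorem 4.12]{V1} constructed it in any dimension, assuming that $X$ satisfies the syzygy condition $(K_2)$ and contains no lines and no conics. Later work has studied the subsequent flips: the second in \cite{V2}, and longer sequences for K3 surfaces of Picard rank one in \cite{AB} and for Veronese surfaces in \cite{Ma}. The contraction itself is studied in \cite{AR}, and nef divisors on $\Gamma$ in \cite{BFPS}. We are concerned instead with the hypothesis on lines and conics. Vermeire observes in \cite[Remark 4.13]{V1} that quadratic Veronese varieties can be handled, and that the difficulty comes from varieties with few conics. We know of no general result in that situation.

Section~\ref{sec:fibers} collects what we need about the fibers of the contraction. A conic makes a fiber jump in dimension. A line produces contracted curves inside the exceptional divisor, and these need not lie on the transform of the secant variety.

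In Section~\ref{sec:general} we measure a line or conic by its \emph{excess}, the amount by which the dimension of the Hilbert scheme exceeds the expected one. Theorem~\ref{thm:general} states that the flip exists if $X$ contains no planes or quadric surfaces, its lines have excess at most $3$, and its conics have excess at most $4$. Near a fiber that is a secant line, it is the smooth flip of \cite{V1} (Remark~\ref{rem:standard}). We make no claim of smoothness at the other fibers.

The main result of Section~\ref{sec:surfaces} is Theorem~\ref{thm:surfaces}: for a surface satisfying $(K_2)$ the flip exists whatever lines and conics it contains. Moreover it is a log flip, a property not addressed in \cite{V1} beyond the case of curves.

In Section~\ref{sec:examples} we show that both theorems are sharp. In each dimension $r\geq3$ there is a variety satisfying $(K_2)$, with a single line and no conic, that has no secant flip. The flip can also be destroyed by one line of excess $4$, by one conic of excess $5$, or by one quadric surface. These examples use two classical sources of infinite generation, due to Zariski \cite{Za} and to Roberts \cite{Ro}. The results are summarized in Theorem~\ref{thm:main}.

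\medskip
\noindent{\bf Notation:} We work over $\C$, and $\P(V)$ is the space of one dimensional quotients of $V$. A \emph{conic} is a plane curve of degree two, possibly singular or non-reduced. We write $\pi:\Gamma\to\P^n$ for the blow up along $X$, $E$ for the exceptional divisor, $H$ for the hyperplane class, and $\Sigma$ for the secant variety. Conormal bundles are denoted $N^*$. Results of \cite{V1} are numbered as in the arXiv version.

On $\P^k$ put $\U=\Omega^1(1)=\ker(\O^{k+1}\to\O(1))$. A vector bundle on $\P^k$ is \emph{regular} if it is $0$-regular in the sense of Castelnuovo and Mumford. Tensor products of regular bundles are regular \cite[1.8.9]{La}, hence so are symmetric and exterior powers. If $\cG$ is regular, then $H^1(\cG\otimes\U)=0$ and $H^1(\cG(a))=0$ for $a\geq-1$.

\section{Fibers Under Condition $(K_2)$}\label{sec:fibers}

Recall from \cite{V1} that $X$ satisfies $(K_2)$ if it is cut out as a scheme by quadrics $F_0,\dots,F_s$ whose Koszul relations are generated by linear syzygies. This follows from Green's condition $(N_2)$, and it passes to scheme theoretic linear sections \cite[Lemma 2.4]{V1}.

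\begin{hyp}\label{hyp}
Throughout, $X\subset\P^n$ is smooth, irreducible and non-degenerate of dimension $r\geq1$, it satisfies $(K_2)$, and $\Sigma$ has codimension at least two.
\end{hyp}

Let $f:\Gamma\to Y$ be the Stein factorization of the morphism $\Gamma\to\P^s$ given by the $F_i$. Then $2H-E$ is the pull back of an ample divisor on $Y$, and $H$ is $f$-ample.

\begin{defn}
Assume $f$ is small. We say $X$ \emph{has a secant flip} if $\bigoplus_{m\geq0}f_*\O_\Gamma(-mH)$ is a finitely generated $\O_Y$-algebra. Equivalently \cite[Lemma 6.2]{KM}, there is a small projective birational morphism $M_2\to Y$, with $M_2$ normal, on which the transform of $-H$ is $\mathbb Q$-Cartier and relatively ample.
\end{defn}

The linearity of the fibers in the next statement is the argument of \cite[Proposition 2.8]{V1}; see also \cite{HKS}.

\begin{prop}\label{prop:fibers}
Assume $X$ contains no planes. Then $f$ is small and birational. Let $F$ be a scheme theoretic fiber of $f$ of dimension $k>0$. Then $\pi$ maps $F$ isomorphically onto a linear space $P$, and either
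\begin{enumerate}
\item $P$ is a line in $X$, or
\item $Q=P\cap X$ is a quadric hypersurface in $P$.
\end{enumerate}
If $k\leq2$, then $N_F^*=N^*_{F/\Gamma}$ is regular.
\end{prop}

\begin{proof}
Let $\Gamma'\subset\P^n\times\P^s$ be defined by the bilinear forms attached to the linear syzygies. Then $\Gamma\subset\Gamma'$, and $(K_2)$ gives equality over $\P^n\setminus X$. A positive dimensional fiber $F$ of $\Gamma\to\P^s$ is a subscheme of the corresponding fiber $P$ of $\Gamma'$, which is a linear space. If $P\subset X$, then $P$ is a line, so $F=P$. Otherwise $F$ contains $P\setminus X$, and again $F=P$. In this case the $F_i$ are proportional on $P$, so they cut out a quadric there. Being connected, $F$ is also a fiber of $f$. The exceptional locus thus lies in the union of $E$ and the proper transform of $\Sigma$. The divisor $E$ is $f$-ample, so it is not contracted, and $f$ is small.

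The conormal bundle of a fiber is globally generated. This proves regularity when $k=1$, and gives $H^2(N_F^*(-2))=0$ when $k=2$. Let $k=2$. After eliminating variables, $\Gamma'$ is defined near $F$ inside $\P^2\times\P^s$ by equations linear in the coordinates of $\P^2$. The conormal sheaf $\cG$ of $F$ in $\Gamma'$ therefore has a presentation $\O(-1)^p\to\O^s\to\cG\to0$. Since $H^2(\O(-2))=0$, we get $H^1(\cG(-1))=0$. The surjection $\cG\to N_F^*$ has kernel supported on the curve $Q$, hence $H^1(N_F^*(-1))=0$.
\end{proof}

We assume from now on that $X$ contains no planes, and describe the two kinds of fibers.

\begin{lemma}\label{lem:conormal}
In case (2), let $\delta$ be the equation of $Q$ in $P$. There is an exact sequence
$$0\to N_F^*\to\O_P(1)^{n-k}\to N^*_{Q/X}(2)\to0,$$
and the map of total spaces $N_F\to N_{P/\P^n}$ has Jacobian $\delta^{n-r-1}$. Let $z_1,\dots,z_c$ be a basis of the linear forms that vanish on $P$ and have class zero in $N^*_{Q/X}(1)$. Then the $z_i/\delta$ give a splitting $N_F^*=\O(1)^c\oplus\cS$ with $H^0(\cS(-1))=0$. If $k\leq2$, then the linear forms vanishing on $P$ map onto $H^0(N^*_{Q/X}(1))$, and $c=n-k-\chi(N^*_{Q/X}(1))$.
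\end{lemma}

\begin{proof}
The scheme $Q$ is a local complete intersection in $X$, and its ideal is generated by that of $P$. So near a point of $Q$ we can choose equations $x_1,\dots,x_{n-k}$ of $P$ such that the first $n-r-1$ vanish on $X$ and the others define $Q$ in $X$. Then $X$ is defined by $x_1,\dots,x_{n-r-1}$ and one more function, which extends $\delta$. The equations of $F$ in $\Gamma$ are the $x_j/\delta$ for $j\leq n-r-1$, together with the remaining $x_j$. This gives the Jacobian, and shows that $N_F^*(-Q)$ is the kernel of $N^*_{P/\P^n}\to N^*_{Q/X}$. The splitting is immediate. The last assertion follows from the vanishing of the higher cohomology of $N_F^*(-1)$.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $\ell\subset X$ be a line with coordinates $q_0,q_1$, and put $E_\ell=\pi^{-1}(\ell)$. Then
$$N^*_{X/\P^n}(2)|_\ell\cong\bigl(H^0(N^*_{\ell/X})\otimes\O\bigr)\oplus\O(1)^c$$
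for some $c$. Here $\xi\in H^0(N^*_{\ell/X})$ corresponds to $q_0l_1-q_1l_0$, where $l_i$ is a linear form vanishing on $\ell$ with conormal class $q_i\xi$. The contracted lines lying over $\ell$ sweep out
$$G=\ell\times\P H^0(N^*_{\ell/X})\subset E_\ell,$$
and $N_{G/E_\ell}$ restricts to $\O(-1)^c$ on each of them. Finally, $h^0(N^*_{\ell/X})=2r-2-\chi(N_{\ell/X})$.
\end{lemma}

\begin{proof}
Consider $0\to N^*_{X/\P^n}(1)|_\ell\to\O^{n-1}\to N^*_{\ell/X}(1)\to0$. Since $N^*_{X/\P^n}(2)$ is globally generated, this is exact on global sections. For a globally generated bundle $\mathcal E$ on $\P^1$, the kernel of the evaluation map is $H^0(\mathcal E(-1))\otimes\O(-1)$, embedded by the Koszul formula. This gives the decomposition. Contracted lines over $\ell$ correspond to trivial quotient line bundles of $N^*_{X/\P^n}(2)|_\ell$, which gives the statements on $G$. The last formula is Riemann--Roch, as $H^1(N^*_{\ell/X})=0$.
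\end{proof}

As in \cite{AW}, we study the contraction on the formal neighborhood of a fiber.

\begin{notn}\label{notn}
Fix a fiber $F\cong\P^k$, with ideal $\I$. Let $\hG$ be the completion of $\Gamma$ along $F$, and $\widehat E=E\cap\hG$. Linear forms $q_0,\dots,q_k$ restricting to coordinates on $F$ define a morphism $\hG\to\P^k$, by which we pull back $\U$ and $\O(1)=\O(H)$. We trivialize $\O(2H-E)$, so that $E$ has an equation $e\in H^0(\hG,\O(2))$.

For a formal scheme $\widehat Z$ over $\P^k$ put $R(\widehat Z)=\bigoplus_{m\geq0}H^0(\widehat Z,\O(-m))$. Finite generation of this algebra always means over its degree zero part. By the theorem on formal functions, $R(\hG)$ is finitely generated if $X$ has a secant flip.
\end{notn}

\begin{lemma}\label{lem:lift}
Let $k\leq2$, and let $\mathcal B$ be $\U$ or $\O(a)$ with $a\geq-1$.
\begin{enumerate}
\item $H^1(\hG,\I^j\mathcal B)=0$ for all $j\geq0$. Hence every section of $S^jN_F^*\otimes\mathcal B$ lifts to a section of $\I^j\mathcal B$.
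\item Every section of $\O_{\widehat E}(1)$ extends to $\hG$. If $F\not\subset E$, then every section of $\I^2\O_{\widehat E}(1)$ extends to a section of $\I^2(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundles $\I^j/\I^{j+1}=S^jN_F^*$ are regular, which gives (1). The obstructions in (2) lie in $H^1(\O(-1))$ and $H^1(\I^2(-1))$.
\end{proof}

\begin{rem}\label{rem:standard}
Suppose $F$ is a line not contained in $E$. Then $N_F^*$ is a globally generated subsheaf of $\O(1)^{n-1}$ of colength $2r$, so $N_F^*=\O^{2r}\oplus\O(1)^{n-2r-1}$. Lifting the generators of the summands identifies $\hG$ with the completion of the total space of $N_F$. So near $F$ the flip is the standard one: it is smooth, and is obtained by blowing up the transform of $\Sigma$ and blowing down in the other direction. If $X$ contains no lines or conics, all positive dimensional fibers are of this kind, and we recover the flip of \cite{V1}.
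\end{rem}

\section{Flip Construction in Arbitrary Dimension}\label{sec:general}

\begin{defn}
The \emph{excess} of a line or conic $C\subset X$ is
$$\ex(C)=\dim_{[C]}\operatorname{Hilb}(X)-\chi(N_{C/X}),\qquad\text{where }\ \chi(N_{C/X})=-K_X\cdot C+r-3.$$
Thus $0\leq\ex(C)\leq h^1(N_{C/X})$.
\end{defn}

Let $\mathcal R=f_*\O_\Gamma(-H)$, and let $\mathcal R^m\subset f_*\O_\Gamma(-mH)$ be the image of $S^m\mathcal R$. Our candidate for $M_2$ is the normalization of
$$Y'=\Proj\bigoplus_{m\geq0}\mathcal R^m.$$
We only have to show that $Y'\to Y$ is small, so we bound its fibers.

\begin{lemma}\label{lem:spread}
Let $F$ be a fiber of $f$ of dimension $k$, and let $F'$ be the fiber of $Y'$ over $f(F)$.
\begin{enumerate}
\item If $k=1$, then $\dim F'\leq n-2r-2$.
\item If $k=2$, then $\dim F'\leq\max\{n-2r-1,\ n-6-\chi(N_{Q/X})\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift} and successive approximation, sections of $\O(-1)$ on $\hG$ generate the completion of $\mathcal R$ as soon as their initial forms generate
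$$B=\bigoplus_jH^0(S^jN_F^*(-1))$$
as a module over $\Sym H^0(N_F^*)$. By adjunction, $N_F^*$ has degree $n-2r+k-2$.

If $k=1$, then $N_F^*$ is a sum of line bundles of non-negative degree. So $B$ is generated by $H^0(N_F^*(-1))$, which has dimension $n-2r-1$. This proves (1).

Let $k=2$, and write $N_F^*=\O(1)^c\oplus\cS$ as in Lemma~\ref{lem:conormal}. Since $\cS$ is regular and $H^0(\cS(-1))=0$, its Beilinson resolution is
$$0\to W\otimes\O(-1)\to H^0(\cS)\otimes\O\to\cS\to0,\qquad W=H^0(\cS\otimes\U).$$
Put $\mu=\dim W$ and $\chi=\chi(N_{Q/X})$. Lemma~\ref{lem:conormal} and the equality $c+\mu=n-2r$ give
$$c=n-4r+2+\chi,\qquad\mu=2r-2-\chi.$$
Lift the $z_i/\delta$ to sections $\psi_i$ of $\O(-1)$, and lift a basis of $W$ to sections $\lambda_1,\dots,\lambda_\mu$ of $\I\U$. Then $p_{ij}=\lambda_i\wedge\lambda_j$ is a section of $\det\U=\O(-1)$. We claim that the initial forms of the $\psi_i$ and the $p_{ij}$ generate $B$.

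Put $A=\Sym H^0(\cS)$. The sheaf $\Sym\cS$ has a Koszul resolution with terms $\wedge^iW\otimes A\otimes\O(-i)$. Its hypercohomology shows that $A\otimes H^0(\O(a))$ maps onto $H^0((\Sym\cS)(a))$ for $a\geq0$. Hence all summands of $B$ involving $\O(1)^c$ are generated by the $\psi_i$. For $a=-1$, the only contribution to $H^0$ comes from $H^2(\O(-3))$, and we obtain a surjection
$$\wedge^2W\otimes A\to H^0((\Sym\cS)(-1)).$$
This map is natural in the resolution. To compute it on a pair of elements of $W$ we may therefore pass to the universal case $\cS=\U^*\oplus\U^*$, $\mu=2$. There $H^0(S^2\cS(-1))$ is one dimensional and is spanned by $\lambda_1\wedge\lambda_2$. The claim follows.

The $p_{ij}$ satisfy the Pl\"ucker relations. If $\mu\geq2$, then $F'$ lies in the cone over the Grassmannian $Gr(2,\mu)$ with vertex $\P^{c-1}$, which has dimension $c+2\mu-4=n-6-\chi$. If $\mu\leq1$, then $\dim F'\leq c-1\leq n-2r-1$.
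\end{proof}

\begin{thm}\label{thm:general}
Assume that $X$ contains no surface of degree at most two, that $\ex(\ell)\leq3$ for every line $\ell\subset X$, and that $\ex(Q)\leq4$ for every conic $Q\subset X$. Then $X$ has a secant flip, and $M_2$ is the normalization of $Y'$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:fibers}, the fibers of $f$ have dimension at most two. The morphism $Y'\to Y$ is an isomorphism wherever $f$ is. We show that the rest of $Y'$ has dimension at most $n-2$.

The secant lines not contained in $X$ form a family of dimension at most $2r$. By Lemma~\ref{lem:lines}, the contracted lines lying over lines of $X$ near $\ell$ form a family of dimension at most
$$\bigl(\chi(N_{\ell/X})+\ex(\ell)\bigr)+\bigl(2r-3-\chi(N_{\ell/X})\bigr)\leq2r.$$
So the one dimensional fibers of $f$ contribute at most $2r+(n-2r-2)=n-2$.

A two dimensional fiber contains a two dimensional family of secant lines, and distinct fibers are disjoint. So these fibers move in a family of dimension at most $2r-2$. Near the fiber spanned by $Q$, this family also has dimension at most $\chi(N_{Q/X})+4$. By Lemma~\ref{lem:spread}, the contribution is again at most $n-2$.

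The normalization of $Y'$ is thus small over $Y$. Its tautological line bundle is relatively ample and agrees with $-H$ in codimension one.
\end{proof}

\begin{cor}
Let $X$ be a threefold with $-K_X$ nef, containing no surface of degree at most two. Then $X$ has a secant flip.
\end{cor}

\begin{proof}
Here $\chi(N_{C/X})\geq0$. The lines on a non-linear threefold form a family of dimension at most $3$. Each conic spans a fiber, so the conics form a family of dimension at most $2r-2=4$.
\end{proof}

\section{Results on Surfaces}\label{sec:surfaces}

A surface may contain lines and conics of arbitrarily large excess, so Theorem~\ref{thm:general} does not cover all surfaces. We will instead construct a log canonical boundary from Hankel determinants. The first step is valid in any dimension and will be used again in Section~\ref{sec:examples}.

\subsection{A Local Model Along a Line}

Fix variables $t=(t_1,\dots,t_a)$, finitely many integers $\beta_\alpha\geq0$, and Laurent polynomials
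$$\gamma_\alpha=\sum_{i=1}^{\nu}\gamma_{\alpha,i}(t)u^{-i},\qquad\gamma_{\alpha,i}\in(t)^2\subset\C[t].$$
Let $U(\beta,\gamma)$ be the affine bundle over $\P^1\times\mathbb A^a$ obtained by gluing two affine spaces with coordinates
$$(u,\ t,\ \omega_\alpha+\gamma_\alpha)\qquad\text{and}\qquad(u^{-1},\ t,\ u^{\beta_\alpha}\omega_\alpha).$$
Its \emph{central curve} is the closure of $\{t=\omega=0\}$. This curve has conormal bundle $\O^a\oplus\bigoplus\O(\beta_\alpha)$, whose sections have basis $t_j$ and $u^i\omega_\alpha$, $0\leq i\leq\beta_\alpha$.

Choose one index $(\alpha_0,i_0)$. Introduce further variables $e$ and $y_{\alpha,i}$, $0\leq i\leq\beta_\alpha$, subject to $y_{\alpha_0,i_0}=1$, and define
\begin{equation}\label{eq:rec}
w_{\alpha,0}=\omega_\alpha,\qquad w_{\alpha,i+1}=uw_{\alpha,i}+ey_{\alpha,i}.
\end{equation}
Let $\Gamma(\beta,\gamma)$ be obtained by gluing two affine spaces with coordinates
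$$(u,\ t,\ y,\ e,\ \omega_\alpha+\gamma_\alpha)\qquad\text{and}\qquad(u^{-1},\ t,\ y,\ u^{-2}e,\ u^{-1}w_{\alpha,\beta_\alpha+1}).$$
Let $G_0\subset\Gamma(\beta,\gamma)$ be the closure of $\{t=e=\omega=0\}$. On all these spaces, we view a section of $\O(m)$ as a function with a pole of order at most $m$ at $u=\infty$.

\begin{prop}\label{prop:model}
Suppose that the completion of $X$ along a line $\ell$ is identified with the completion of $U(\beta,\gamma)$ along its central curve, with $u=q_1/q_0$. Let $F$ be a one dimensional fiber lying over $\ell$, given by a functional $y^0$ on $H^0(N^*_{\ell/X})$. Assume that $y^0(u^{i_0}\omega_{\alpha_0})=1$ and $i_0\geq2\nu$. Then there is a morphism $\rho:\hG\to\Gamma(\beta,\gamma)$ over $\P^1$ such that:
\begin{enumerate}
\item $\rho^{-1}(G_0)=E_\ell$, and $y_{\alpha,i}=y^0(u^i\omega_\alpha)$ on $F$;
\item $\rho$ is smooth, with relative tangent bundle $\O^a\oplus\O(-1)^c$ along $F$;
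\item if $Z=U(\beta',\gamma')$, then any morphism $Z\to\Gamma(\beta,\gamma)$ over $\P^1$ taking the central curve to $\rho(F)$ lifts to a morphism $\widehat Z\to\hG$ on the completion along that curve.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with an observation. Let $s,s'$ be sections of $\O(1)$ on $\hG$ that vanish on $E_\ell$, and whose restrictions to $E$ have conormal classes $\xi$ and $u\xi$, where $\xi\in H^0(N^*_{\ell/X})$. Then
\begin{equation}\label{eq:star}
s'-us=e\,\xi\quad\text{in }N^*_{E_\ell/\Gamma}(2)|_G,
\end{equation}
where on the right $\xi$ is a linear form on $\P H^0(N^*_{\ell/X})$. If $s,s'$ are linear forms on $\P^n$, this is Lemma~\ref{lem:lines}. Any other choice changes the conormal classes by $e$ times a section of $\O(-1)$, and such a section vanishes on $G$.

We first correct the $t_j$ so that they extend from $\widehat E$ to $\hG$. The obstruction to extending a function lies in $H^1(\hG,\O(-2))$. The sequence $0\to\O(-2)\to\O(-1)^2\to\O\to0$ and Lemma~\ref{lem:lift} show that this module is generated over $H^0(\O_{\hG})$ by the cocycle $u^{-1}$. Consider the regular function $\xi=u^{i_0}\omega_{\alpha_0}$ on $\widehat E$. Extend $\xi$ and $u\xi$ to sections $s,s'$ of $\O(1)$. The obstruction to extending $\xi$ as a function is $(s'/u-s)/e$, which is a unit times $u^{-1}$ by \eqref{eq:star}. So there are functions $\eta_j,\tilde t_j$ on $\hG$ with
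$$\tilde t_j=t_j-\eta_j\xi\quad\text{on }\widehat E.$$
Since $i_0\geq2\nu$, near $u=0$ the function $\xi$ lies in $u^\nu$ times the ideal of $E_\ell$. Hence $\gamma_\alpha(u,\tilde t)-\gamma_\alpha(u,t)$ is regular on $\widehat E$ and vanishes to order two along $E_\ell$.

Write $[\ \cdot\ ]_-$ for the polar part in $u$. For $0\leq i\leq\beta_\alpha+1$, the function $u^i\omega_\alpha+[u^i\gamma_\alpha(u,\tilde t)]_-$ is a section of $\O_{\widehat E}(1)$. Extend it to $\hG$ by Lemma~\ref{lem:lift}, subtract $[u^i\gamma_\alpha(u,\tilde t)]_-$ again, and call the result $w_{\alpha,i}$. Then $w_{\alpha,i+1}-uw_{\alpha,i}$ is a regular section of $\O(2)$ vanishing on $E$, so it equals $ey_{\alpha,i}$ for a function $y_{\alpha,i}$. The terms involving $\gamma$ vanish to order two along $E_\ell$. Thus \eqref{eq:star} shows that $y_{\alpha,i}$ restricts on $G$ to the linear form $u^i\omega_\alpha$. Rescale $e$ so that $y_{\alpha_0,i_0}=1$. Then $(u,\tilde t,y,e,w)$ defines $\rho$, and (1) holds.

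Both $G_0$ and $E_\ell$ have codimension $r$, so $\rho$ identifies their normal bundles. The restriction $G\to G_0$ is the linear projection that forgets the coordinates $t_j$ of $\P H^0(N^*_{\ell/X})$. With Lemma~\ref{lem:lines}, this gives (2). The obstructions to the lifting in (3) lie in the groups $H^1((\O^a\oplus\O(-1)^c)\otimes S^jN^*)$, where $N^*$ is the conormal bundle of the central curve of $Z$. These vanish.
\end{proof}

\subsection{Hankel Determinants}

For $b_2=0$, the initial term in the next proof is the one used in \cite{Se}.

\begin{lemma}\label{lem:hankel}
Let $b_1,b_2\geq0$ with $b=b_1+b_2\geq1$, and take variables $w_i$, $-b_2\leq i\leq b_1$. Put $h_{i,j}=w_{i+j}$ if $ij\geq0$, and $h_{i,j}=0$ otherwise. For $\epsilon=0,1$ let
$$I_\epsilon=\{i:-b_2\leq2i+\epsilon\leq b_1\},\qquad D_\epsilon=\det(h_{i,j+\epsilon})_{i,j\in I_\epsilon}.$$
Then $D_0D_1$ has degree $b+1$ and defines a log canonical divisor in $\mathbb A^{b+1}$.
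\end{lemma}

\begin{proof}
Give $w_i$ the weight $i^2$. By the rearrangement inequality, the diagonal term is the unique term of largest weight in $D_\epsilon$. So a one parameter group degenerates $D_0D_1$ to $\prod w_i$. By semicontinuity of the log canonical threshold \cite[\S9.5.D]{La}, the divisor is log canonical at the origin. By homogeneity it is so everywhere.
\end{proof}

If a $d\times d$ matrix has rank at most one along $e=0$, then its determinant is divisible by $e^{d-1}$. So whenever both matrices above have this property, $D_0D_1$ is divisible by $e^{b-1}$.

\begin{prop}\label{prop:lc}
Let $X$ be a surface, $F$ a positive dimensional fiber of $f$, and $x\in F$. Then some section of $\O(6-n)$ on $\hG$ defines a divisor that is log canonical at $x$.
\end{prop}

\begin{proof}
We may assume $n\geq6$. By Hypothesis~\ref{hyp}, $X$ is neither a plane nor a quadric, so $\dim F\leq2$.

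\smallskip
\emph{Case 1: $F$ is a line with $N_F^*=\O^4\oplus\O(1)^{n-5}$.} By Remark~\ref{rem:standard}, this includes every line not contained in $E$. Lift the generators of $n-6$ of the summands $\O(1)$ to sections of $\O(-1)$. Their product has normal crossings.

\smallskip
\emph{Case 2: $F$ lies over a line $\ell\subset X$.} Write $\ell^2=-\beta$. Then $\beta\geq0$ by Lemma~\ref{lem:lines}. A generator of $N^*_{\ell/X}(-\beta)\cong\O$ lifts to the completion of $X$ along $\ell$, since $H^1(\O(j\beta))=0$ for $j>0$. This identifies the completion with that of $U(\beta,0)$. So Proposition~\ref{prop:model} applies, with $a=\nu=0$. Put $b=\beta+1$; then $c=n-2-b$. We have exact sequences
$$0\to N_0^*\to N_F^*\to\O(1)^c\to0,\qquad0\to N^*_{E_\ell/\Gamma}|_F\to N_0^*\to\O^\beta\to0,$$
where $N_0^*$ is the conormal bundle of $\rho(F)$. The bundle $N^*_{E_\ell/\Gamma}|_F$ has rank two and degree $\beta-2$, and is a quotient of $N^*_{\ell/\P^n}=\O(-1)^{n-1}$. If $\beta=0$ it is $\O(-1)^2$. Then all summands of $N_F^*$ have degree at most one, and we are in Case 1. If $\beta\geq1$, it has at most one summand $\O(-1)$, so $h^1(N_0^*(-1))\leq1$.

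Apply Lemma~\ref{lem:hankel}, with $b_2=0$, to the sections $w_0,\dots,w_b$ of \eqref{eq:rec}. Then $s=D_0D_1/e^{b-1}$ is a section of $\O(3-b)$ on $\Gamma(\beta,0)$. On the first chart, the map to $(u,w_0,\dots,w_b)$ is birational with Jacobian $\pm e^{b-1}$. So the divisor of $s$ is the crepant pull back of the divisor of $D_0D_1$, and is log canonical. The second chart is symmetric.

If $c=0$, multiply $\rho^*s$ by a linear form that does not vanish at $x$. Let $c>0$. As $h^1(N_0^*(-1))\leq1$, there are sections $\psi_1,\dots,\psi_{c-1}$ of $\I(-1)$ with independent images in the relative cotangent bundle $\O(1)^c$. As $N_F^*$ is globally generated, there is a function $g\in H^0(\I)$ completing them to fiber coordinates for $\rho$ at $x$. Then $g\psi_1\cdots\psi_{c-1}\rho^*s$ is log canonical at $x$, and has degree $4-b-c=6-n$.

\smallskip
\emph{Case 3: $F$ is the plane of a conic $Q$.} The line bundle $\mathcal E=N^*_{Q/X}(1)$ is globally generated. Its degree $b$ is positive, since the bundle $\cS$ of Lemma~\ref{lem:conormal} is globally generated of degree $b-1$. If $Q=2\ell$, then $\ell^2=1$ and $\mathcal E$ has degree $-1$ on $\ell$. So $Q$ is reduced.

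If $Q=\ell_1+\ell_2$, let $b_i=-\ell_i^2$ be the degree of $\mathcal E$ on $\ell_i$, and choose smooth points $p_i$ of $Q$ on $\ell_i$. Let $v_i\in H^0(\O_Q(p_i))$ be non-zero and vanish on the other line. If $Q$ is smooth, put $(b_1,b_2)=(b,0)$, and choose only a point $p_1$ and a non-constant $v_1\in H^0(\O_Q(p_1))$. Let $\sigma$ trivialize $\mathcal E(-b_1p_1-b_2p_2)$. Put $\theta_i=v_1^i$ for $i\geq0$ and $\theta_i=v_2^{-i}$ for $i<0$. The $\sigma\theta_i$, $-b_2\leq i\leq b_1$, form a basis of $H^0(\mathcal E)$. Choose linear forms $w_i$ vanishing on $P$ with these conormal classes. Then $h_{i,j}$ has class $\sigma\theta_i\theta_j$.

We claim that there is a section $s$ of $\O(3-b)$ on $\hG$ with initial form $D_0D_1/\delta^{b-1}$. This is clear if $b=1$. Let $b\geq2$, and let $\widehat X$ be the completion along $Q$. Extend the $p_i$ to transversal divisors on $\widehat X$. If $N^*_{Q/X}$ is nef, then $\sigma$ and the $v_i$ lift to $\widehat X$, because nef line bundles on $Q$ have no $H^1$. Otherwise $Q$ is reducible and, say, $\ell_1^2=0$. Then $X$ is ruled in lines with section $\ell_2$, and $\O_X(H-Q)$ is pulled back from the base $\P^1$. In this case $v_1$ is not needed, and $p_2,v_2,\sigma$ lift by pull back.

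The lifted products $\sigma\theta_i\theta_{j+\epsilon}$, for $i,j\in I_\epsilon$, form a rank one matrix of sections of $\O_{\widehat X}(1)$. Pull it back to $\widehat E$. By Lemma~\ref{lem:lift}, we can extend its entries to $\hG$ so that they agree with the $h_{i,j+\epsilon}$ modulo $\I^2$. The product of the two determinants, divided by $e^{b-1}$, is the required $s$.

Lift the $z_i/\delta$ to sections $\psi_i$ of $\O(-1)$. Here $c=n-3-b$. So $s\psi_1\cdots\psi_c$ has degree $6-n$, and its initial form is
$$\frac{\delta\,D_0D_1\,z_1\cdots z_c}{\delta^{n-3}}.$$
The numerator is a product of log canonical polynomials in disjoint sets of variables, so it is log canonical on $N_{P/\P^n}$. By Lemma~\ref{lem:conormal}, the quotient defines its crepant pull back to $N_F$. Semicontinuity under deformation to the normal bundle finishes the proof.
\end{proof}

\subsection{The Log Flip}

\begin{thm}\label{thm:surfaces}
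Every surface satisfying Hypothesis~\ref{hyp} has a secant flip. It is the $(K_\Gamma+\Delta)$-flip for a klt pair $(\Gamma,\Delta)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lc} and the theorem on formal functions, the base ideal of $\O((6-n)H)$ relative to $f$ has log canonical threshold at least one. For $j\gg0$ this is the base ideal of $|(6-n)H+j(2H-E)|$. Let $D$ be a general member, and put $\Delta=(1-\epsilon)D$ with $\epsilon>0$ small and rational. Then $(\Gamma,\Delta)$ is klt \cite[9.2.26]{La}. Over $Y$ we have $K_\Gamma\sim(n-7)H$, hence
$$K_\Gamma+\Delta\sim_{\mathbb Q}\bigl(-1+\epsilon(n-6)\bigr)H,$$
a negative multiple of $H$. The relative log canonical algebra of a klt pair under a projective birational morphism is finitely generated \cite[Theorem 1.2]{BCHM}. This gives the flip.
\end{proof}

\section{Varieties Without a Flip}\label{sec:examples}

Each example is built in two stages. We first write down an affine bundle over $\P^k$ whose algebra $R$ is not finitely generated. We then find it inside $\hG$ for a suitable projective variety $X$.

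\subsection{The Affine Bundles}

The first bundle uses a point of infinite order on a plane cubic, as in Zariski's example \cite{Za}. Let $C\subset\P^2$ be a smooth cubic, and let $x_0\in C$ be such that $\O_C(1)(-3x_0)$ is not torsion. Choose coordinates $(u:t:w)$ with $x_0=(1:0:0)$ and tangent line $w=0$. Near $x_0$ the curve is given by $w/u=\sum_{i\geq2}\phi_i(t/u)^i$, with $\phi_2\neq0$. Put
\begin{equation}\label{eq:gamma}
\gamma=\sum_{i=2}^8\phi_it^iu^{1-i}.
\end{equation}
We will use $U(8,\gamma)$, with $w=\omega+\gamma$.

The other bundles come from the following result. Put
$$g_1=t_1^3,\quad g_2=t_2^3,\quad g_3=t_3^3,\quad g_4=(t_1t_2t_3)^2,\qquad g_\alpha=0\ \text{ for }\alpha>4.$$

\begin{thm}[Roberts {\cite[Lemma 3]{Ro}}]\label{thm:roberts}
For each $j\geq1$ there is a polynomial $\Phi_j(t,y_1,\dots,y_4)$, homogeneous of degree $j$ in $y$ and invariant under the translations $y_\alpha\mapsto y_\alpha+sg_\alpha(t)$, such that $\Phi_j(t,0,0,0,y_4)=t_1y_4^j$.
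\end{thm}

On $\P^k$, view $\W=\U^{k+1}$ as the bundle whose fiber at $q$ consists of the square matrices $M$ with $Mq=0$. The trace gives an extension
\begin{equation}\label{eq:trace}
0\to\K\to\W\to\O\to0,
\end{equation}
which does not split because $H^0(\W)=0$. Here $\K$ has rank $\kappa=k^2+k-1$ and determinant $\O(-k-1)$. Define
$$Z_k=\{(q,t,M_1,\dots,M_{\kappa+3}):\ M_\alpha q=0,\ \tr M_\alpha=g_\alpha(t)\},$$
and let $\widehat Z_k$ be its completion along $\{t=M=0\}\cong\P^k$. For $k=1$ we have $\K=\O(-2)$, and $H^1(\K)$ is spanned by $u^{-1}$. Hence $Z_1\cong U((2,2,2,2),(g_\alpha/u))$.

\begin{lemma}\label{lem:Zk}
$R(\widehat Z_k)$ is not finitely generated for any $k\geq1$.
\end{lemma}

\begin{proof}
Put $\tau=\kappa/(k+1)$, so that $0<\tau<k$.

\smallskip
\emph{Step 1.} Let $J$ be a local section of $\W$ of trace one. For $\alpha\leq4$ put
$$y_\alpha=M_\alpha\wedge M_5\wedge\dots\wedge M_{\kappa+3}\wedge J\in\det\W=\O(-k-1).$$
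Replacing $J$ by $J+\xi$ with $\xi\in\K$ adds $g_\alpha\cdot J\wedge M_5\wedge\dots\wedge M_{\kappa+3}\wedge\xi$ to $y_\alpha$. So $\Phi_j(t,y)$ is a global section of $\O(-j(k+1))$ on $Z_k$.

\smallskip
\emph{Step 2.} The locus $V=\{t=M_1=M_2=M_3=0\}$ is the total space of $\K^\kappa$. On it we have the section $D=M_4\wedge\dots\wedge M_{\kappa+3}$ of $\O(-k-1)$, whose zero scheme is integral. Let $h\neq0$ be a section of $\O(-m)$ on $V$, homogeneous of degree $d$ along the fibers. We claim that if $d\leq\tau m$, then $h$ is a constant times a power of $D$.

Dividing by $D$ does not change $d-\tau m$, so assume that $D$ does not divide $h$. Then $h$ is non-zero at a point $(q,M_\alpha)$ where the $M_\alpha$ lie in a general hyperplane of $\K_q$. Such a hyperplane is given by $\tr(MA)=0$ for a general matrix $A$. We may assume that $A$ has distinct eigenvalues and that $q$ is a cyclic vector for it. Consider
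$$(s_0,s_1)\longmapsto\bigl(\operatorname{adj}(s_0-s_1A)\,q,\ \ M_\alpha(s_0-s_1A)\bigr).$$
For $(s_0,s_1)\neq0$ the vector is non-zero, and the matrices are traceless and annihilate it. So $h$ pulls back to a non-zero regular function on $\C^2\setminus0$, homogeneous of degree $d-km$. Hence $d\geq\max\{0,km\}$. Together with $d\leq\tau m$, this forces $d=m=0$, and the claim follows.

\smallskip
\emph{Step 3.} Let $s\in H^0(\widehat Z_k,\O(-m))$ with $m>0$. We claim that all non-zero homogeneous components of $s|_V$ have degree greater than $\tau m$. By Step 2, we need only exclude a component that is a non-zero multiple of $D^j$, where $m=j(k+1)$.

Restrict $s$ to the subscheme $M_1=M_2=M_3=0$. It lies over $\C[t]/(t_1^3,t_2^3,t_3^3)$, whose socle is spanned by $g_4$. Locally on $\P^k$, use the fiber coordinates $M_4-g_4J,M_5,\dots$, and expand $s$ in monomials in $t$. Replacing $J$ by $J+\xi$ changes the coefficient of $g_4$ by $\partial_\xi(s|_V)$, the derivative in the variable $M_4$. So if $\xi$ is a cocycle representing \eqref{eq:trace}, then $\partial_\xi(s|_V)$ is a coboundary in each degree. But the bundle map
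$$\K\to S^{j\kappa-1}((\K^*)^\kappa)\otimes(\det\K)^j,\qquad\xi\mapsto\partial_\xi D^j,$$
comes from a non-zero map of $GL_\kappa$-modules with irreducible source. It is therefore split injective, and so is injective on $H^1$. As \eqref{eq:trace} does not split, the claim follows.

\smallskip
\emph{Step 4.} Fix $q$, $J$, and a basis $K_4,\dots,K_{\kappa+3}$ of $\K_q$. For $i\geq1$ define an arc $a_i$, with parameter $\epsilon$, by
$$t=(\epsilon^i,0,0),\qquad M_\alpha=g_\alpha(t)J\ \ (\alpha\leq3),\qquad M_\alpha=\epsilon K_\alpha\ \ (\alpha\geq4).$$
Define $a_\infty$ in the same way with $t=0$. Suppose that finitely many sections $s_l$ of $\O(-m_l)$, $m_l>0$, generate $R(\widehat Z_k)$. By Step 3, each $s_l$ has order greater than $\tau m_l$ along $a_\infty$, hence also along $a_i$ for one large $i$. So there is a $\tau'>\tau$ such that every section of $\O(-m)$ has order at least $\tau'm$ along $a_i$. But $\Phi_j$ has order $i+j\kappa$ along $a_i$, while $m=j(k+1)$. This is a contradiction for $j\gg0$.
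\end{proof}

\subsection{The Projective Varieties}

We now compactify the following four varieties $Z$:
\begin{enumerate}
\item[(A)] $U((17,1,\dots,1),(\gamma,0,\dots,0))$, with $\gamma$ as in \eqref{eq:gamma} and $r-3\geq0$ ones;
\item[(B)] $U((2,2,2,2,4),(g_1/u,\dots,g_4/u,0))$;
\item[(C)] $Z_2$;
\item[(D)] $Z_3$.
\end{enumerate}
They lie over $\P^k$ with $k=1,1,2,3$. In (A) and (B), the functions $\xi_{\alpha,i}=u^i\omega_\alpha+[u^i\gamma_\alpha]_-$, $0\leq i\leq\beta_\alpha$, identify $Z$ with the locus
$$q_1\xi_{\alpha,i}=q_0\bigl(\xi_{\alpha,i+1}+\gamma_{\alpha,i+1}(t)\bigr),\qquad0\leq i<\beta_\alpha.$$
In (C) and (D), let $\xi_\alpha$ be the traceless part of $M_\alpha$. In all four cases $Z$ is then given by $Mq=0$, where $M=M'(\xi)+M''(t)$ is a $\mu\times(k+1)$ matrix made of blocks indexed by $\alpha$, and $M'$ is linear. Moreover, for every proper subspace $\Lambda\subset\C^{k+1}$, the map $\xi\mapsto M'(\xi)|_\Lambda$ is onto $\operatorname{Hom}(\Lambda,\C^\mu)$.

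Compactify the $t$-space to $\P^a$. Let $d_\alpha$ be the degree in $t$ of the $\alpha$-th block, and regard the $\xi_\alpha$ as fiber coordinates on copies of $\O_{\P^a}(d_\alpha)$. Let $T$ be the projective completion of this vector bundle. Each block of $M$ extends to a matrix of sections of a line bundle on $T$. By inspection, the extended $M$ vanishes only at the origin $t=\xi=0$. For $\Lambda$ proper, $\{M|_\Lambda=0\}$ is a projective subbundle of $T$ of codimension $\mu\dim\Lambda$. In particular $\overline Z=\{Mq=0\}\subset\P^k\times T$ is a projective bundle over $\P^k\times\P^a$.

Let $Q=\P^1$ if $k=1$, and let $Q\subset\P^k$ be a smooth quadric $\{\delta=0\}$ otherwise. Put
$$X=\overline Z\cap(Q\times T).$$
Choose an embedding $T\subset\P^N$, embed $\P^k\times\P^N$ by $\O(1,m)$ with $m\gg0$, and let $\P^n$ be the span of $X$.

\begin{lemma}\label{lem:global}
$X$ satisfies Hypothesis~\ref{hyp} and contains no planes. In cases (A), (B), (C) it contains no quadric surface. Moreover:
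\begin{enumerate}
\item[(A)] $X$ has dimension $r$, exactly one line, and no conic;
\item[(B)] $X$ has dimension $9$, exactly one line, of excess $4$, and no conic;
\item[(C)] $X$ has dimension $44$, no line, and exactly one conic, of excess $5$;
\item[(D)] $X$ has dimension $159$ and exactly one quadric surface, and all its lines and conics have excess $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$X$ is a projective bundle over $Q\times\P^a$, so it is smooth and irreducible. For $m\gg0$ it is cut out in $Q\times\P^N$ by sections of $\O(1,m)$. In turn, $Q\times\P^N$ is the linear section of $\P^1\times(\P^N)^m$ or $\P^1\times\P^1\times(\P^N)^m$ by a space of partially symmetric tensors. Segre products of projective spaces satisfy $(N_2)$ \cite{Ru}, so $X$ satisfies $(K_2)$. Since $n$ grows with $m$, the codimension of $\Sigma$ is at least two.

Lines in $Q\times\P^N$ have trivial normal bundle, so there are no non-reduced conics. As $m\geq3$, every line, conic, plane or quadric surface of $X$ lies in a fiber of $X\to T$. These fibers are linear sections of $Q$, and only one is all of $Q$. This gives the numbers of lines, conics and surfaces in the statement.

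In (B) the normal bundle of the line is $\O^3\oplus\O(-2)^4\oplus\O(-4)$, with Euler characteristic $-4$. In (C) and (D), a line or conic $C'$ satisfies
$$\chi(N_{C'/X})=\chi(N_{C'/Q})+\dim T-\mu\,h^0(\O_{C'}(1)).$$
In (C) this is $0+67-72=-5$. In (D) each such curve spans a proper subspace of $\P^3$, so the right side is the dimension of the family.
\end{proof}

\subsection{Failure of Finite Generation}

\begin{prop}\label{prop:A}
In case (A), $X$ has no secant flip.
\end{prop}

\begin{proof}
We first compute on $Z'=U(8,\gamma)$. Give $u,t,w,\omega$ degree one. Let $\fa_j\subset\O_{\P^2}$ be the ideal, cosupported at $x_0$, generated by the monomials $(t/u)^i(\omega/u)^l$ with $i+9l\geq j$. Compute the \v Cech cohomology of $\O(-m)$ with the two charts, and divide the part of degree $d$ by $u^d$. The first chart gives the forms of degree $d$, and the second gives $\fa_{d+m}$ on $\{u\neq0\}$. Therefore
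\begin{equation}\label{eq:cech}
H^i(Z',\O(-m))_d=H^i(\P^2,\fa_{d+m}(d)),\qquad i=0,1.
\end{equation}
A section on $\widehat{Z'}$ is a formal sum of such homogeneous sections. On $C$ the function $\omega/u$ vanishes at $x_0$ to order at least $9$. So we may replace it by the equation of $C$ in the definition of $\fa_j$, and for $j>0$ we obtain
$$0\to\fa_{j-9}(d-3)\to\fa_j(d)\to\O_C(d)(-jx_0)\to0.$$
Fix a point $x_1\neq x_0$ of $C$. The sequence has three consequences.
\begin{enumerate}
\item[(a)] If $j\geq3d$ and $j>0$, then every section of $\fa_j(d)$ vanishes on $C$, by the choice of $x_0$.
\item[(b)] If $j<3d$, then $H^1(\fa_j(d))=0$, by induction on $j$.
\item[(c)] For $d\geq1$, some section of $\fa_{3d-2}(d)$ is non-zero at $x_1$. This follows from (b), since a line bundle of degree two on $C$ has no base points.
\end{enumerate}

Now apply Proposition~\ref{prop:model}, with $\nu=7$ and $(\alpha_0,i_0)=(1,17)$. Take $y^0(u^i\omega_1)=1$ for $9\leq i\leq17$, and let $y^0$ vanish on the other basis elements. Write $w_i,y_i$ for $w_{1,i},y_{1,i}$. Map $Z'$ to $\Gamma(\beta,\gamma)$ by
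$$y=y^0,\qquad\omega_1=\omega,\qquad\omega_\alpha=0\ \ (\alpha>1),\qquad e=u^9(1-u)\omega.$$
By \eqref{eq:rec} we get $w_i=u^9\omega$ for $9\leq i\leq18$, so this map is regular on both charts. Lift it to $\iota:\widehat{Z'}\to\hG$.

We claim that every $g\in H^0(Z',\O(-m))_d$ with $m<2d$ lies in the image of $\iota^*$. On $F$, the matrix $(y_{i+j})$, with $0\leq i\leq8$ and $1\leq j\leq9$, is anti-triangular with ones on the anti-diagonal. So there are unique functions $p_1,\dots,p_9$ on $\hG$ such that, with $p_0=1$,
$$\sum_{j=0}^9p_jy_{i+j}=0\qquad(0\leq i\leq8).$$
They vanish wherever $y=y^0$. Put $\Omega=\sum p_jw_j$ and $p(u)=\sum p_ju^j$. By \eqref{eq:rec}, $u^9\Omega=\sum p_jw_{9+j}$. So $u^8\Omega$ is regular on the second chart, while $\Omega+p(u)\gamma$ is regular on the first. Also $\iota^*\Omega=\omega$.

Treat $p_1,\dots,p_9$ and $\Omega$ for the moment as indeterminates, with $\deg p_j=-j$ and $\deg\Omega=1$. We look for forms $g_I(u,t,w)$ of degree $d_I=d-\deg p^I$, with $g_0=g$, such that
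$$\sum_Ip^Ig_I\bigl(u,t,\Omega+p(u)\gamma\bigr)\in u^{-m}\,\C[u^{-1},t,u^8\Omega][[p_1,\dots,p_9]].$$
The coefficient of $p^I$ is $g_I(u,t,\Omega+\gamma)$ plus an element of $\C[u^{\pm1},t,\Omega]$ of degree $d_I$ determined by the earlier forms. So the obstruction to choosing $g_I$ lies in $H^1(Z',\O(-m))_{d_I}$. This is zero by \eqref{eq:cech} and (b), as $m<2d_I$. Since $p_1,\dots,p_9\in\I$, the series converges to a section of $\O(-m)$ on $\hG$. Its pull back by $\iota$ is $g$, which proves the claim.

Finally, consider the arc $(u,t,w)=\epsilon x_1$ in the first chart of $Z'$, and map it to $\hG$ by $\iota$. By (a), every section of $\O(-m)$ with $m>0$ has order greater than $m/2$ along it. If $R(\hG)$ were finitely generated, the order would be at least $\tau m$ for some fixed $\tau>1/2$. But (c) and the claim give sections of order $d$ with $m=2d-2$, for all $d\geq1$.
\end{proof}

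\begin{prop}\label{prop:BCD}
In cases (B), (C) and (D), $X$ has no secant flip.
\end{prop}

\begin{proof}
In each case we find a fiber $F$ such that $\widehat Z_k$ is a retract of $\hG$ over $\P^k$. Then $R(\hG)$ maps onto $R(\widehat Z_k)$, and Lemma~\ref{lem:Zk} applies.

\smallskip
\emph{Case (B).} Apply Proposition~\ref{prop:model} with $\nu=1$ and $(\alpha_0,i_0)=(5,2)$. Let $y^0$ be $1$ on $u^2\omega_5$ and zero on the other basis elements. The matrix $(y_{5,i+j})_{0\leq i,j\leq2}$ is invertible along $F$. So for $\alpha\leq4$ we can solve $\sum_{j=0}^2p_{\alpha,j}y_{5,i+j}=y_{\alpha,i}$, $0\leq i\leq2$. Put $\Omega_\alpha=w_{\alpha,0}-\sum_jp_{\alpha,j}w_{5,j}$. By \eqref{eq:rec},
$$u^3\Omega_\alpha=w_{\alpha,3}-\sum_jp_{\alpha,j}w_{5,3+j}.$$
So $u^2\Omega_\alpha$ is regular on the second chart, and $\Omega_\alpha+g_\alpha/u$ is regular on the first. Thus $(u,t,\Omega)$ is a morphism $\hG\to\widehat Z_1$. The locus $\{y=y^0,\ e=\omega_5=0\}$ in $\Gamma(\beta,\gamma)$ is a copy of $Z_1$, and its lift to $\hG$ is a section.

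\smallskip
\emph{Cases (C) and (D).} Let $P=\P^k\times\{0\}\subset Z=Z_k$. Its proper transform $F$ is a fiber of $f$, by Proposition~\ref{prop:fibers} and Lemma~\ref{lem:global}. The bundle $N^*=N^*_{P/Z}$ has a resolution
$$0\to\O(-1)^\mu\to\O^{\dim T}\to N^*\to0.$$
So $N^*$ is regular, $H^0(N^*(-1))=0$, and the linear forms on the span of $\overline Z$ that vanish on $P$ map onto $H^0(N^*(1))$. A linear form vanishing on $X$ is divisible by $\delta$ on $Z$, so it has class zero.

Choose a linear retraction from the span of $\overline Z$ to $\P^n$, compatible with the projection to $\P^k$. By the previous remark, the linear forms on $\P^n$ vanishing on $P$ still map onto $H^0(N^*(1))$. So the retraction embeds $\widehat Z$ in $\P^n$. From the resolution, the kernel of the evaluation map of $N^*(1)$ is $\U^{\dim T}$. Therefore $N^*_{\widehat Z/\P^n}(1)|_P$ is a sum of copies of $\O$ and $\U$.

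Since $X$ is the divisor $\delta=0$ in $\widehat Z$, the embedding lifts to $\widehat Z\subset\hG$, and the conormal bundle is twisted by $\O(2)$. Hence $\mathcal N=N^*_{\widehat Z/\hG}|_F$ is a sum of copies of
$$\O(1)=\wedge^k\U^*\qquad\text{and}\qquad\U(1)=\wedge^{k-1}\U^*.$$
Let $\mathscr J$ be the ideal of $\widehat Z$ in $\hG$. We extend the identity of $\widehat Z$, as a morphism over $\P^k$, to the subschemes defined by $\mathscr J\I^j$ one at a time. The obstructions lie in
$$H^1\bigl(F,(\O^3\oplus\K^{\kappa+3})\otimes\mathscr J\I^j/\mathscr J\I^{j+1}\bigr).$$
The last factor is filtered by the bundles $S^i\mathcal N\otimes S^{j+1-i}N^*$ with $i\geq1$. As $k\geq2$ and $\U^*$ is regular, each of these is a direct summand of $\U^*\otimes\cG$ for a regular bundle $\cG$.

Now $\U^*\otimes\cG$ is regular, so $H^1(\U^*\otimes\cG)=H^1(\W\otimes\U^*\otimes\cG)=0$. The trace $\W\otimes\U^*\to\U^*$ restricts on $\O^{k+1}\subset(\U\otimes\U^*)^{k+1}$ to the Euler surjection, whose kernel is $\O(-1)$. Since $H^1(\cG(-1))=0$, it is surjective on global sections after tensoring with $\cG$. By \eqref{eq:trace}, $H^1(\K\otimes\U^*\otimes\cG)=0$. All the obstructions vanish, and the retraction exists.
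\end{proof}

Theorems~\ref{thm:general} and \ref{thm:surfaces}, together with Lemma~\ref{lem:global} and Propositions~\ref{prop:A} and \ref{prop:BCD}, now give:

\begin{thm}\label{thm:main}
Consider smooth, irreducible, non-degenerate varieties $X\subset\P^n$ of dimension $r\geq1$ that satisfy $(K_2)$ and whose secant variety has codimension at least two.
\begin{enumerate}
\item Every such variety of dimension $r$ has a secant flip if and only if $r\leq2$.
\item For any $r$, the variety $X$ has a secant flip if it contains no surface of degree at most two, its lines have excess at most $3$, and its conics have excess at most $4$.
\item Statement (2) becomes false if the bound for lines is raised to $4$, if the bound for conics is raised to $5$, or if the condition on surfaces is omitted. \qed
\end{enumerate}
\end{thm}

\end{document}
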